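\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bn}{\bar\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weingarten hypersurfaces with prescribed boundary]
{Hypersurfaces with prescribed Weingarten curvature and prescribed boundary
in warped product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Weingarten curvature, Dirichlet problem, subsolution, boundary $C^2$ estimates}
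\subjclass[2020]{Primary 53C42, Secondary 35J60, 35B45}

\begin{abstract}
Let $f$ be a concave elliptic curvature function. We study the Dirichlet problem for
$f(\kappa)=\psi(X,\nu)$ for graphs in a warped product $I\times_hM$. We bound the
curvature of a solution at the boundary in terms of its $C^1$ norm and an admissible
subsolution. Neither the solution nor the subsolution has to be convex, and the boundary
and the ambient metric are arbitrary. Existence theorems follow. In particular, on a mean
convex domain of $\R^n$, the equation $f(\kappa)=\psi(x,u)$ with $\psi>0$ and $\psi_u\ge0$
has a smooth admissible solution with given boundary values if and only if it has an
admissible subsolution with these values.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma^n$, $n\ge2$, be a hypersurface of a Riemannian manifold $\bar M^{n+1}$, with
unit normal $\nu$. Its principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ are the
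eigenvalues of $\bn\nu$. We look for $\Sigma$ with a given boundary such that
\begin{equation}\label{eq}
f(\kappa(X))=\psi(X,\nu(X)),\qquad X\in\Sigma,
\end{equation}
where $\psi$ is a smooth positive function on the unit tangent bundle. Throughout,
$\Gamma\subsetneq\R^n$ is an open convex symmetric cone containing the positive cone, and
$f\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ is a symmetric function with
\begin{gather}
f_i=\frac{\partial f}{\partial\kappa_i}>0,\qquad f\text{ concave},\qquad
f>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma,\label{f1}\\
\inf\Big\{\sum_if_i\kappa_i:\ a\le f(\kappa)\le b\Big\}>0
\qquad\text{whenever }0<a<b.\label{f2}
\end{gather}
These are the usual conditions of the subject, see \cite{CNS5,SUW}. The second one is
automatic if $f$ is homogeneous of degree one. Examples are $\sigma_k^{1/k}$ and
$(\sigma_k/\sigma_l)^{1/(k-l)}$ on the G\aa rding cone $\Gamma_k$. We call $\Sigma$
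\emph{admissible} if $\kappa\in\Gamma$ everywhere.

Closed starshaped solutions were found by Caffarelli-Nirenberg-Spruck \cite{CNS4} in
$\R^{n+1}$ and by Andrade-Barbosa-de Lira \cite{ABL} in warped products. For $\sigma_k$
with a right hand side depending on $\nu$, curvature estimates for convex solutions and for
$k=2$ are due to Guan-Ren-Wang \cite{GRW}; see also Spruck-Xiao \cite{SX}. Chen-Li-Wang
\cite{CLW} carried them over to warped products. Recently Yan \cite{Yan} treated
$k\ge n/2$ in $\R^{n+1}$; see also Yang \cite{Yang}.

Less is known when there is a boundary. The mean curvature case goes back to Serrin
\cite{Se}. For general $f$, Caffarelli-Nirenberg-Spruck \cite{CNS5} solved the Dirichlet
problem on strictly convex domains with constant boundary values. General boundary values
were reached by Ivochkina \cite{Iv} for $\sigma_k$ and, after Lin-Trudinger \cite{LT}, by
Ivochkina-Lin-Trudinger \cite{ILT} for quotients. These works use the algebra of the
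$\sigma_k$ and curvature conditions on the domain. Under conditions of that kind Trudinger
\cite{T90} constructed Lipschitz viscosity solutions. Jiao-Wang \cite{JW} studied
degenerate equations with zero boundary values.

For Hessian equations, B. Guan \cite{G14,G23} showed that all conditions on the domain can
be replaced by the existence of a subsolution, which is also necessary. One would like the
same principle for \eqref{eq}. It is well developed for locally convex hypersurfaces, by
Guan-Spruck \cite{GS93,GS04}, Trudinger-Wang \cite{TW} and Smith \cite{Sm}, among others.
For non-convex solutions, the closest results we know are those of de Lira-Cruz \cite{LC}
and Cruz \cite{Cr}. In their subsolution theorems the subsolution is locally strictly convex
near the boundary, and $f$ is subject to further conditions. To our knowledge, the case of a
merely admissible subsolution has been open even for the scalar curvature of graphs in
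$\R^{n+1}$, $n\ge3$. We settle it here for all $f$ satisfying \eqref{f1} and \eqref{f2}.

Let $(M^n,g')$ be a Riemannian manifold, $I$ an open interval and $h$ a smooth positive
function on $I$. The warped product $\bar M=I\times_hM$ has the metric
\[
\bar g=dt^2+h^2(t)g'.
\]
Let $\Omega\subset M$ be a connected, relatively compact domain with smooth nonempty
boundary. We orient the graph of $z:\bar\Omega\to I$ by $\ip{\nu}{\partial_t}>0$. We say
that $z$ is a \emph{subsolution} if its graph is admissible and $f(\kappa)\ge\psi$. It is a
\emph{supersolution} if $f(\kappa)\le\psi$ at every point where $\kappa\in\Gamma$. With this
orientation, subsolutions lie on the side of larger $t$. We write $\psi_\nu$ and
$\psi_{\nu\nu}$ for the gradient and the Hessian of $\psi(X,\cdot)$ on the unit sphere.
Derivatives in $X$ are taken with $\nu$ parallel.

\begin{thm}\label{main1}
Let $\bar M=I\times_hM$, where either $h\equiv1$, or $h'>0$ and $h''\ge0$. Assume that
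\begin{equation}\label{mono}
\partial_t(h\psi)\le0,
\end{equation}
and that one of the following holds:
\begin{enumerate}
\item[(a)] $\psi$ does not depend on $\nu$;
\item[(b)] $f$ is homogeneous of degree one and $\psi_{\nu\nu}+\psi\,\mathrm{Id}>0$;
\item[(c)] $f=\sigma_2^{1/2}$.
\end{enumerate}
Let $\varphi\in C^\infty(\partial\Omega)$. If \eqref{eq} has a subsolution and a
supersolution in $C^\infty(\bar\Omega)$, both equal to $\varphi$ on $\partial\Omega$, then
it has a unique admissible solution $z\in C^\infty(\bar\Omega)$ with $z=\varphi$ on
$\partial\Omega$.
\end{thm}

Nothing is assumed about the curvature of $M$ or of $\partial\Omega$. The two barriers are
necessary, since a solution is both. The theorem covers all products $\R\times M$, and
radial graphs in Euclidean, hyperbolic and Schwarzschild space.

For a function $u$ on a domain of $\R^n$, let $\kappa[u]$ be the principal curvatures of its
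graph, positive when $D^2u>0$.

\begin{thm}\label{main2}
Let $\Omega\subset\R^n$ be a smooth bounded domain whose boundary has nonnegative mean
curvature. Let $\psi\in C^\infty(\bar\Omega\times\R)$ satisfy $\psi>0$ and $\psi_u\ge0$, and
consider
\begin{equation}\label{dir}
f(\kappa[u])=\psi(x,u)\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega.
\end{equation}
\begin{enumerate}
\item Problem \eqref{dir} has an admissible solution in $C^\infty(\bar\Omega)$ if and only
if there is an admissible $\ul u\in C^\infty(\bar\Omega)$ with
$f(\kappa[\ul u])\ge\psi(x,\ul u)$ in $\Omega$ and $\ul u=\varphi$ on $\partial\Omega$. The
solution is unique.
\item Suppose that $\psi=\psi(x)$, that $f(\kappa[u_0])\ge\psi$ for some admissible
$u_0\in C^\infty(\bar\Omega)$, and that the principal curvatures $\kappa'$ of
$\partial\Omega$ satisfy $(\kappa',0)\in\Gamma$ and $f(\kappa',0)>\psi$. Then \eqref{dir}
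has such a solution for every $\varphi\in C^\infty(\partial\Omega)$.
\end{enumerate}
\end{thm}

For example, the boundary of an admissible graph over a mean convex domain also bounds a
smooth graph with $f(\kappa)=c$, for every positive $c$ not exceeding the minimum of
$f(\kappa)$ on the given graph.

Both theorems rest on a boundary estimate, which is local and holds in any metric. Let
$B^+=\{x\in\R^n:|x|<1,\ x_n>0\}$, let $J$ be a compact interval, and let $\bar g$ be a smooth
metric near $\overline{B^+}\times J$, with coordinates $(x,s)$. We orient graphs $s=v(x)$ by
$\ip{\nu}{\partial_s}<0$.

\begin{thm}\label{main3}
Assume one of the following:
\begin{enumerate}
\item[(a$'$)] $\psi$ does not depend on $\nu$;
\item[(b$'$)] $f$ is homogeneous of degree one and $\psi_{\nu\nu}+\psi\,\mathrm{Id}\ge0$;
\item[(c$'$)] $f(\kappa_1,\dots,\kappa_{n-1},\kappa_n+R)\to\infty$ as $R\to\infty$, for all
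$\kappa\in\Gamma$.
\end{enumerate}
Let $v,\ul v\in C^\infty(\overline{B^+},J)$ be an admissible solution and a subsolution of
\eqref{eq}, with $v\ge\ul v$ in $B^+$ and $v=\ul v$ on $\{x_n=0\}$. Then
\[
|D^2v(0)|\le C,
\]
where $C$ depends only on $f$, $\bar g$, $\ul v$, $\|v\|_{C^1}$, $\inf\psi$ and
$\|\psi\|_{C^2}$.
\end{thm}

Case (c$'$) includes $\sigma_k^{1/k}$ for all $k$, with any $\psi(X,\nu)$.

We start from the mechanism used in \cite{CLW} for closed hypersurfaces. Division by a
support function $\tau$ cancels the term $\sum f_i\kappa_i^2$. A large multiple of a
potential $\eta$ then pays for all errors of size $\sum f_i$, including those from the
ambient curvature. At the boundary we take for $\tau$ the support function of a coordinate
field, and we replace $\eta$ by a function of the distance to the subsolution. The difficulty
is that the division creates a first order term with the unbounded coefficients
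$f_i\kappa_i$. Two observations control it for general $f$. The first is Lemma \ref{key}: a
principal curvature that is much larger than all the negative ones contributes little to
$\sum f_i|\kappa_i|$. The second is Lemma \ref{sqrt}: the tangential gradient of $v-\ul v$
decays like the square root of the distance to the boundary.

Section 2 collects formulae and algebraic lemmas. Sections 3 and 4 reduce the gradient and
curvature estimates to the boundary, following \cite{CLW}. Theorem \ref{main3} is proved in
Sections 5 and 6, and the existence theorems in Section 7.

\section{Preliminaries}

The letters $c$ and $C$ denote positive constants that depend only on the data of the
statement being proved. They do not depend on the parameters in our test functions.

\subsection{The curvature function}
For a symmetric matrix $A$ with eigenvalues $\kappa\in\Gamma$, put $F(A)=f(\kappa)$ and
$F^{ij}=\partial F/\partial a_{ij}$. Such matrices, also called admissible, form a convex
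cone on which $F$ is concave \cite{CNS3}. We have $\sum\kappa_i>0$ on $\Gamma$. If
$\kappa_1\ge\dots\ge\kappa_n$, then $f_1\le\dots\le f_n$. Concavity and positivity give
\begin{equation}\label{basic}
0\le\sum_if_i\kappa_i\le f,\qquad f(\lambda\kappa)\ge\min(1,\lambda)f(\kappa),\qquad
F^{ij}B_{ij}\ge0
\end{equation}
for $\lambda>0$ and admissible $B$. By \eqref{f2}, $f(R,\dots,R)\to\infty$ as $R\to\infty$.
We set
\[
\cT=\sum_if_i,\qquad S=\sum_if_i\kappa_i^2,\qquad \mu=1+\max\big(0,-\min_i\kappa_i\big).
\]
In the next two lemmas $0<a\le f(\kappa)\le b$, and the constants depend on $f,a,b$. The
first lemma is known; compare \cite{G14} for (2) and \cite{Yu} for (3).

\begin{lem}\label{alg}
\begin{enumerate}
\item $\cT\ge c$ and $\sum f_i|\kappa_i|\le C\mu\cT$.
\item For every $j$, $\ \mu^2\cT\le C\big(\cT+\sum_{i\ne j}f_i\kappa_i^2\big)$.
\item If $\kappa_j\le0$, then $f_j\ge c\cT$.
\end{enumerate}
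\end{lem}

\begin{proof}
Order the $\kappa_i$ decreasingly, so that $f_n\ge\cT/n$.

(1) By concavity $f(R,\dots,R)\le b+R\cT$, and we take $R$ large. Also
$\sum f_i|\kappa_i|\le\sum f_i\kappa_i+2\mu\cT$.

(2) This is clear if $\kappa_n\ge0$ or $j\ne n$. Otherwise use
\[
f_n|\kappa_n|\le\sum_{i<n}f_i\kappa_i\le\cT^{1/2}\Big(\sum_{i<n}f_i\kappa_i^2\Big)^{1/2}.
\]

(3) The vector $(1,\dots,1,0,\dots,0)$ with $j-1$ ones dominates $\kappa/\kappa_1$, so it
lies in $\Gamma$. It stays in $\Gamma$ when its last entry is replaced by $-\epsilon$, for
some $\epsilon=\epsilon(\Gamma)>0$. Then \eqref{basic} gives
$\epsilon f_n\le\sum_{i<j}f_i\le nf_j$.
\end{proof}

\begin{lem}\label{key}
For every $\epsilon>0$ there is $R$ such that, for all $j$,
\[
f_j(1+|\kappa_j|)\le\epsilon\mu\cT+R\mu f_j.
\]
\end{lem}

\begin{proof}
Otherwise there are $\epsilon$, $j$ and a sequence $\kappa^m$ for which the inequality fails
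with $R=m$. Put $\mu_m=\mu(\kappa^m)$ and $\lambda^m=\kappa^m/\mu_m$. All entries of
$\lambda^m$ are at least $-1$. Hence $\lambda^m_j\to+\infty$, and for large $m$
\begin{equation}\label{contra}
f_j(\kappa^m)\lambda^m_j\ge\tfrac\epsilon2\,\cT(\kappa^m).
\end{equation}
Passing to a subsequence, we may assume that each $\lambda_i^m$ converges in $[-1,\infty]$,
that $\mu_m$ converges in $[1,\infty]$, and that $f(\kappa^m)$ converges. Let $E$ be the set
of $i$ with $\lambda^m_i\to\infty$. It contains $j$.

Let $\gamma>0$. If we choose first $l$ large and then $m$ much larger, we have
\begin{gather*}
|\lambda^l_i-\lambda^m_i|\le\gamma\quad(i\notin E),\qquad
0\le\lambda_i^l\le\tfrac12\lambda^m_i\quad(i\in E),\\
f(\mu_m\lambda^l)\ge\min(1,\mu_m/\mu_l)f(\kappa^l)\ge f(\kappa^m)-\gamma.
\end{gather*}
Apply concavity at $\kappa^m=\mu_m\lambda^m$ and divide by $\mu_m\ge1$. With $f_i$ and $\cT$
evaluated at $\kappa^m$, we get
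\[
-\gamma\le\sum_if_i(\lambda^l_i-\lambda^m_i)\le\gamma\cT-\tfrac12f_j\lambda^m_j.
\]
By \eqref{contra} and $\cT\ge c$, this gives $\epsilon\le C\gamma$, which is false for small
$\gamma$.
\end{proof}

\subsection{Basic formulae}
Let $\Sigma$ be an admissible solution of \eqref{eq}, with connection $\nabla$ and second
fundamental form $A=(a_{ij})$. We compute in an orthonormal frame $e_1,\dots,e_n$ with
$a_{ij}=\kappa_i\delta_{ij}$ at the point considered. The Codazzi equation and the
commutation formula (see \cite[Section 2]{CLW}) read
\begin{align}
a_{ijk}-a_{ikj}&=\ip{\bar R(e_k,e_j)\nu}{e_i},\label{cod}\\
a_{11ii}&=a_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2+O(1+|A|).\label{sim}
\end{align}
Differentiating \eqref{eq} gives
\begin{equation}\label{diff}
\sum_if_ia_{iil}=d_X\psi(e_l)+\kappa_l\ip{\psi_\nu}{e_l}.
\end{equation}
We use the operator
\[
\cL w=F^{ij}\nabla_{ij}w-\ip{\psi_\nu}{\nabla w}.
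\]
For a fixed smooth function $\phi$ on the ambient manifold,
\begin{equation}\label{amb}
\cL\phi=F^{ij}\bn_{ij}\phi-\ip{\bn\phi}{\nu}\sum_if_i\kappa_i-\ip{\psi_\nu}{\bn\phi},
\qquad\text{so}\quad|\cL\phi|\le C\cT.
\end{equation}

\subsection{Support functions}
In $I\times_hM$ the field $V=h\partial_t$ satisfies $\bn V=h'\,\mathrm{Id}$. It is the
gradient of $\eta=\int h\,dt$.

\begin{lem}\label{supp}
\begin{enumerate}
\item Let $K$ be a fixed smooth vector field on any ambient manifold, and let
$\zeta=\ip K\nu$. Then
\[
\nabla_i\zeta=\kappa_i\ip K{e_i}+O(1),\qquad \cL\zeta=-S\zeta+O(\mu\cT).
\]
\item For a graph in $I\times_hM$, let $\tau=\ip V\nu>0$. If $h'\ge0$ and \eqref{mono}
holds, then
\[
\nabla_i\tau=\kappa_i\nabla_i\eta,\qquad \cL\tau\le-S\tau+C\tau\cT.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\nabla_i\zeta=\ip{\bn_iK}\nu+\sum_la_{il}\ip K{e_l}$, and
\begin{align*}
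\nabla_{ii}\zeta={}&\sum_la_{ili}\ip K{e_l}-\kappa_i^2\zeta\\
&+\kappa_i\big(2\ip{\bn_iK}{e_i}-\ip{\bn_\nu K}\nu\big)+\ip{\bn^2_{ii}K}\nu.
\end{align*}
Multiply by $f_i$, sum, and use \eqref{cod} and \eqref{diff}. The terms
$\kappa_l\ip{\psi_\nu}{e_l}\ip K{e_l}$ cancel in $\cL\zeta$, and (1) follows from Lemma
\ref{alg}(1).

For $K=V$ the same computation gives
\[
\cL\tau=-S\tau+h'\sum_if_i\kappa_i+d_X\psi(V-\tau\nu)
+\sum_if_i\ip{\bar R(e_i,V-\tau\nu)\nu}{e_i}.
\]
From $\bar R(Y,Z)V=(Yh')Z-(Zh')Y$ we get $\ip{\bar R(e_i,V)\nu}{e_i}=-h''\tau/h$. So the last
sum is $O(\tau\cT)$. Finally $h'\sum f_i\kappa_i+d_X\psi(V)\le\partial_t(h\psi)\le0$ by
\eqref{basic}.
\end{proof}

\section{Gradient estimates}

In this section and the next, $h$ and $\psi$ are as in Theorem \ref{main1}, and $\Sigma$ is
the graph of an admissible solution $z\in C^\infty(\bar\Omega)$. The values of $z$ lie in a
fixed compact subinterval of $I$. An upper bound for $|\nabla'z|$, where $\nabla'$ is the
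connection of $M$, is then equivalent to a positive lower bound for $\tau=\ip V\nu$.

\begin{lem}\label{grad}
We have $\min_\Sigma\tau\ge c\min(1,\min_{\partial\Sigma}\tau)$.
\end{lem}

\begin{proof}
Consider the test function $\log\tau+\beta\eta$, with $\beta\ge1$. It suffices to bound
$\tau$ from below at an interior minimum. There $A\nabla\eta=-\beta\tau\nabla\eta$. So
$\nabla\eta$ either vanishes or is a principal direction with negative curvature. By Lemma
\ref{alg}(3), $F^{ij}\nabla_i\eta\nabla_j\eta\ge c\cT|\nabla\eta|^2$. Lemma \ref{supp}(2) and
\eqref{amb} now give
\[
0\le\frac{\cL\tau}\tau-\beta^2F^{ij}\nabla_i\eta\nabla_j\eta+\beta\cL\eta
\le\big(C\beta-c\beta^2|\nabla\eta|^2\big)\cT.
\]
Since $|\nabla\eta|^2=h^2-\tau^2$, a large fixed $\beta$ forces $\tau\ge h/2$.
\end{proof}

\section{A global $C^2$ estimate}

\begin{thm}\label{glob}
If $h\equiv1$, assume that an admissible function $z_0\in C^\infty(\bar\Omega)$ is given.
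Then
\[
\max_\Sigma|A|\le C\big(1+\max_{\partial\Sigma}|A|\big),
\]
where $C$ depends only on $f$, $\bar g$, $\Omega$, $z_0$, the range and the $C^1$ norm of
$z$, $\inf\psi$ and $\|\psi\|_{C^2}$.
\end{thm}

\begin{proof}
We first find an ambient function $\chi$ and $\delta>0$ with
\begin{equation}\label{chi}
\cL\chi\ge\delta\cT-C.
\end{equation}
If $h'>0$, take $\chi=\eta$ and use \eqref{amb}. If $h\equiv1$, take $\chi=e^{N(t-z_0)}$. Its
level sets are translates of the graph of $z_0$. Let $A_0$ be their second fundamental form,
and choose $\delta_0>0$ such that $A_0-2\delta_0\mathrm{Id}$ is admissible. For large $N$,
\[
\bn^2\chi\ge|\bn\chi|\big((A_0-\delta_0\mathrm{Id})\oplus|A_0|\big).
\]
By Cauchy interlacing, the ordered eigenvalues of $\bn^2\chi/|\bn\chi|$ on any hyperplane are
at least those of $A_0-\delta_0\mathrm{Id}$. Hence
$F^{ij}\bn_{ij}\chi\ge\delta_0|\bn\chi|\cT$ by \eqref{basic}, and \eqref{chi} follows.

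Let $\kappa_1\ge\dots\ge\kappa_n$, so that $|\kappa_i|\le n\kappa_1$. Put
$\tau_0=\frac12\min\tau$, and define the test function
\[
W=\log\kappa_1-\log(\tau-\tau_0)+\beta\chi,\qquad\beta\ge1.
\]
It suffices to bound $\kappa_1$ at an interior maximum of $W$, and we may assume
$\kappa_1\ge1$ there. Extend $e_1$ by parallel transport along geodesics from this point,
and replace $\kappa_1$ by $a_{11}$ in $W$. Then
\begin{equation}\label{crit}
\frac{a_{11i}}{\kappa_1}=\frac{\nabla_i\tau}{\tau-\tau_0}-\beta\nabla_i\chi.
\end{equation}
Put $G=-\kappa_1^{-1}F^{ij,kl}a_{ij1}a_{kl1}\ge0$. Differentiating \eqref{eq} twice and using
\eqref{cod} and \eqref{sim}, we find
\[
\frac{\cL a_{11}}{\kappa_1}\ge
G+\Big(\sum_if_i\kappa_i+\psi_{\nu\nu}(e_1,e_1)\Big)\kappa_1-S-C\cT
\ge G+c\kappa_1-S-C\cT.
\]
In the last step, the bracket is at least $c$ in cases (a) and (b). In case (c) it is
bounded, and $\cT=(n-1)\sigma_1/(2f)\ge c\kappa_1$.

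Choose $c_0>0$ with $\tau_0/(\tau-\tau_0)\ge2c_0$. By Lemma \ref{supp}(2) and \eqref{chi},
\begin{equation}\label{mainineq}
0\ge G-\sum_if_iD_i+2c_0S+c\kappa_1+(\beta\delta-C)\cT-C\beta,
\end{equation}
where, by \eqref{crit},
\begin{equation}\label{Di}
D_i=\frac{a_{11i}^2}{\kappa_1^2}-\frac{(\nabla_i\tau)^2}{(\tau-\tau_0)^2}
\le c_0\kappa_i^2+C\beta^2.
\end{equation}

\medskip\noindent{\bf Case 1.} $\kappa_n\le-\kappa_1/4$. Then $S\ge\kappa_1^2\cT/(16n)$. So
\eqref{mainineq}, \eqref{Di} and $\cT\ge c$ give $0\ge(c\kappa_1^2-C\beta^2)\cT$.

\medskip\noindent{\bf Case 2.} $\kappa_n>-\kappa_1/4$. Let $E=\{j:f_j>4f_1\}$. The formula
for the second derivatives of $F$ (see \cite[Section 2]{CLW}), concavity and \eqref{cod} give
\[
G\ge\frac2{\kappa_1}\sum_{j\in E}\frac{f_j-f_1}{\kappa_1-\kappa_j}a_{1j1}^2
\ge\frac65\sum_{j\in E}f_j\frac{a_{1j1}^2}{\kappa_1^2}
\ge\sum_{j\in E}f_jD_j-C\cT.
\]
Using \eqref{Di} for the other indices, we obtain
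\[
0\ge(c_0\kappa_1^2-C\beta^2)f_1+c\kappa_1+(\beta\delta-C)\cT-C\beta.
\]

Fix $\beta$ so that the last coefficient of $\cT$ is nonnegative. Then $\kappa_1$ is bounded
in both cases.
\end{proof}

\begin{rem}
Apart from the choice of $\chi$ when $h\equiv1$, this is the argument of
\cite[Section 4]{CLW}. The division into two cases goes back to \cite{CW,SUW}.
\end{rem}

\section{Boundary $C^2$ estimates: the mixed derivatives}

In this section and the next we work under the assumptions of Theorem \ref{main3}. Write
$x=(x',x_n)$. Greek indices run from $1$ to $n-1$, and subscripts on $v$ denote partial
derivatives. Underlined quantities refer to the subsolution.

\subsection{Normalization and the barrier}
Adding $x_n^2$ to $\ul v$ leaves its normal unchanged on $\{x_n=0\}$ and strictly increases
$f(\ul\kappa)$ there. Replace $\ul v$ by $\ul v+x_n^2-\epsilon_0x_n$, with a small fixed
$\epsilon_0>0$. Then $v\ge\ul v$ still holds for $x_n\le\epsilon_0$, and there is $\delta>0$
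such that
\begin{equation}\label{strict}
\ul A-2\delta\,\mathrm{Id}\text{ is admissible},\qquad
F(\ul A-2\delta\,\mathrm{Id})\ge\psi(\cdot,\ul\nu)+2\delta\qquad\text{on }\{x_n=0\}.
\end{equation}
Extend $\ul v$ smoothly across $\{x_n=0\}$. Since the metric is arbitrary, we may use
$s-\ul v(x)$ as the last coordinate, and so assume that $\ul v=0$. The graph $\Sigma$ of $v$
then has the boundary portion $\Lambda=\{x_n=s=0\}$. Near the origin
\[
0\le v\le Lx_n,\qquad |Dv|\le L,
\]
with $L$ under control. Put
\[
\rho=x_n+|x'|^2,\qquad U_r=\{x_n>0,\ \rho<r\}.
\]
We identify functions of $x$ with functions on $\Sigma$. Everything below applies, with
uniform constants, when the origin is moved to a nearby point of $\Lambda$.

\begin{lem}\label{barrier}
There are $r_0,c_1>0$ and a smooth ambient function $b$, all under control, such that
\[
c_1\rho\le b\le C\rho,\qquad \cL b\le-c_1\cT\qquad\text{on }U_{r_0}.
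\]
\end{lem}

\begin{proof}
Let $d$ be the signed distance to $\{s=0\}$, positive for $s>0$. Put $\xi=-\bn d$, which
extends $\ul\nu$, and $b_0=d-\frac N2d^2$. Then
\[
-\bn b_0=(1-Nd)\xi,\qquad -\bn^2b_0=(1-Nd)\bn\xi+N\xi\otimes\xi.
\]
We choose $N\ge|\ul A(0)|$ below, and then $r_0$ so small that the following hold on
$U_{r_0}$. First, $0\le Nd\le1$. Second, $\psi(X,\xi)\le\psi(0,\ul\nu)+\delta$. Third, the
ordered eigenvalues of $(1-Nd)\bn\xi$ on $\xi^\perp$ are at least $\ul\kappa_i(0)-\delta$.

Let $B$ be the restriction of $-\bn^2b_0$ to $T\Sigma$. By Cauchy interlacing, the ordered
eigenvalues of $B$ are also at least $\ul\kappa_i(0)-\delta$, whatever the position of
$T\Sigma$. So \eqref{strict} gives
\begin{equation}\label{FB}
F(B-\delta\,\mathrm{Id})\ge\psi(X,\xi)+\delta.
\end{equation}
By \eqref{amb} and concavity,
\begin{gather*}
-\cL b_0\ge\delta\cT+F(B-\delta\,\mathrm{Id})-\Theta,\\
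\Theta=\psi(X,\nu)-\sum_if_i\kappa_i
+(1-Nd)\Big(\ip\xi\nu\sum_if_i\kappa_i+\ip{\psi_\nu}\xi\Big).
\end{gather*}
We claim that $\Theta\le F(B-\delta\,\mathrm{Id})$.

In case (a$'$) we have $\Theta\le\psi(X)$ by \eqref{basic}, and \eqref{FB} applies.

In case (b$'$) we have $\sum f_i\kappa_i=\psi$. The extension of $\psi(X,\cdot)$ that is
homogeneous of degree one is convex. Hence
$\psi(X,\nu)\ip\xi\nu+\ip{\psi_\nu}\xi\le\psi(X,\xi)$, and \eqref{FB} applies again.

In case (c$'$), let $\xi^\top$ be the part of $\xi$ tangent to $\Sigma$. We have
$\ip{\nu+\xi}{-\partial_s}\ge c$ and $2|\xi^\top|=|\nu-\xi|\,|\nu+\xi|$. Hence
$\Theta\le\psi(X,\xi)+C|\xi^\top|$, with $C$ independent of $N$. If $C|\xi^\top|\le\delta$,
use \eqref{FB}. Otherwise the largest eigenvalue of $B$ is at least $cN-C$, while the others
keep their lower bounds. The claim then follows from (c$'$) if $N$ is large.

Thus $\cL b_0\le-\delta\cT$, and $0\le b_0\le Cx_n$ on $\Sigma$. By \eqref{amb},
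$b=b_0+c_1\rho$ has the required properties when $c_1$ is small.
\end{proof}

\begin{rem}
Barriers made from distance functions are familiar for minimal submanifolds \cite{JT} and in
the convex Plateau problem \cite{Sm}. Interlacing is what makes convexity of $\ul v$
unnecessary here.
\end{rem}

\subsection{Division by the support function}
From now on $\tau=-\ip{\partial_s}\nu$, so that $c\le\tau\le C$. The vectors
$X_j=\partial_j+v_j\partial_s$ are tangent to $\Sigma$, and
\begin{equation}\label{hess}
v_j=\frac{\ip{\partial_j}\nu}\tau,\qquad A(X_i,X_j)=\tau v_{ij}+O(1).
\end{equation}
Define
\[
\cL'w=\cL w+\frac2\tau\sum_if_i\nabla_i\tau\nabla_iw,\qquad
\|\nabla w\|_f^2=\sum_if_i(\nabla_iw)^2.
\]
Consider a function that is affine in the gradient,
\begin{equation}\label{aff}
g=q_0(x)+\sum_{j=1}^nq_j(x)v_j.
\end{equation}
It equals $\zeta/\tau$, where $\zeta$ is the support function of
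$\sum q_j\partial_j-q_0\partial_s$. We have $\tau\cL'g=\cL\zeta-g\cL\tau$. By Lemma
\ref{supp}(1) the terms containing $S$ cancel, and
\begin{equation}\label{Lg}
|\cL'g|\le C\mu\cT,
\end{equation}
where $C$ depends also on the $C^2$ norms of the $q_j$.

Since $|\nabla_i\tau|\le C(1+|\kappa_i|)$, Lemma \ref{key} and the Cauchy-Schwarz inequality
compare the two operators. For every $\epsilon>0$ there is $R_\epsilon$ such that, for all
$w$,
\begin{equation}\label{conv}
|\cL w-\cL'w|\le\epsilon\mu\cT|\nabla w|+2R_\epsilon\,\mu\cT^{1/2}\|\nabla w\|_f.
\end{equation}

Following Ivochkina \cite{Iv}, we use the square of the tangential gradient,
\[
Q=\frac12\sum_\alpha v_\alpha^2.
\]

\begin{lem}\label{LQ}
There are $c_2,C_2>0$ such that $\cL'Q\ge(c_2\mu^2-C_2)\cT$.
\end{lem}

\begin{proof}
By \eqref{Lg}, $\cL'Q\ge\sum_\alpha\|\nabla v_\alpha\|_f^2-C\mu\cT$. By Lemma \ref{supp}(1),
$\tau\nabla_iv_\alpha=\kappa_i\ip{X_\alpha}{e_i}+O(1)$. Let $e\in T\Sigma$ be a unit vector
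orthogonal to all the $X_\alpha$. Then
\[
\sum_\alpha\ip{X_\alpha}{e_i}^2\ge c\big(1-\ip e{e_i}^2\big),
\]
and $\ip e{e_i}^2>\frac12$ for at most one $i$. So for some $j$,
\[
\sum_\alpha\|\nabla v_\alpha\|^2_f\ge c\sum_{i\ne j}f_i\kappa_i^2-C\cT.
\]
Now use Lemma \ref{alg}(2).
\end{proof}

\subsection{Two maximum principle arguments}
The first one does not use Lemma \ref{barrier}. As in Korevaar's gradient estimate
\cite{Ko}, its test function forces a very negative principal curvature at a maximum.

\begin{lem}\label{sqrt}
We have $Q\le C\rho$ on $U_{r_0}$.
\end{lem}

\begin{proof}
Let $\sigma=\rho+Lx_n-v$. This is the restriction of a smooth ambient function, and
$\rho\le\sigma\le(L+1)\rho$. Define the test function
\[
W=\frac{e^{NQ}-1}N-P\sigma.
\]
We choose $N$ first, and then $P$ large. On $\Lambda$ we have $Q=0$, so $W\le0$. On
$\{\rho=r_0\}$ we have $W\le0$ for large $P$, because $Q\le L^2$.

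Suppose that $W$ has a positive interior maximum. At that point put $m=Pe^{-NQ}$. We may
assume $m\ge8$. Then
\[
\nabla Q=m\nabla\sigma,\qquad Q\ge\frac{1-e^{-NQ}}N>m\sigma\ge m|x'|^2.
\]
In particular $2|\sum x_\alpha v_\alpha|\le2|x'|\sqrt{2Q}\le Q$. Evaluating the first
identity on $\sum v_\alpha X_\alpha$ gives
\[
\sum_{\alpha,\beta}v_{\alpha\beta}v_\alpha v_\beta
=m\Big(2\sum_\alpha x_\alpha v_\alpha-2Q\Big)\le-\frac m2\sum_\alpha v_\alpha^2.
\]
By \eqref{hess}, the least principal curvature is at most $C-cm$. Hence
\begin{equation}\label{mmu}
m\le C\mu,\qquad|\nabla Q|\le C\mu,
\end{equation}
with $C$ independent of $N$ and $P$. By Lemma \ref{LQ}, \eqref{conv}, \eqref{amb} and
\eqref{mmu},
\begin{align*}
0\ge e^{-NQ}\cL W&=\cL Q+N\|\nabla Q\|_f^2-m\cL\sigma\\
&\ge\Big(c_2-C\epsilon-\frac{R_\epsilon^2}N\Big)\mu^2\cT-C\mu\cT.
\end{align*}
Fix $\epsilon$, and then $N$, so that the bracket is at least $c_2/2$. Then $\mu\le C$, and
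\eqref{mmu} gives $Pe^{-NL^2}\le C$. This is false for large $P$. Therefore $W\le0$, and
$Q\le P\sigma$.
\end{proof}

\begin{lem}\label{onesided}
Let $g$ be as in \eqref{aff}. Suppose that $g(0)=0$ and that $g\le0$ on
$\Lambda\cap\{|x'|\le r\}$. Then $\partial_ng(0)\le C$, where $C$ depends also on $r$ and on
the $C^2$ norms of the $q_j$.
\end{lem}

\begin{proof}
Let $P\ge\max(r_0^{-1},r^{-2})$, and put $w=g+PQ$ on $U_{1/P}$. By Lemma \ref{sqrt},
\[
|w|\le C_3\quad\text{on }U_{1/P},
\]
with $C_3$ \emph{independent of $P$}. Fix $\beta$ such that
$\beta c_1\ge e^{C_3}\max(1,C_2)$, and define the test function
\[
W=e^w-1-\beta Pb.
\]
On $\partial U_{1/P}\cap\Lambda$ we have $w\le0$, so $W\le0$. On $\{\rho=1/P\}$ we have
$W\le e^{C_3}-\beta c_1\le0$.

At an interior maximum of $W$ we would have $|\nabla w|\le C\beta P$. Lemmas \ref{barrier}
and \ref{LQ}, together with \eqref{Lg} and \eqref{conv}, would then give
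\begin{align*}
0\ge e^{-w}\cL W&=\cL w+\|\nabla w\|_f^2-\beta Pe^{-w}\cL b\\
&\ge\Big(P(c_2\mu^2-C_2)-C\mu-C\epsilon\beta P\mu-R_\epsilon^2\mu^2+PC_2\Big)\cT\\
&\ge\Big(P(c_2-C\epsilon\beta)-C-R_\epsilon^2\Big)\mu^2\cT.
\end{align*}
Fix $\epsilon$ with $C\epsilon\beta\le c_2/2$, and then $P$ so large that the last line is
positive. With these choices there is no interior maximum, so $W\le0$. Hence
\[
g\le w\le e^w-1\le\beta Pb\le C\beta P\rho.
\]
Restricting this to $x'=0$ proves the lemma.
\end{proof}

Apply Lemma \ref{onesided} to $g=\pm v_\alpha$, at each point of $\Lambda$ near the origin.
Since $v_{\alpha\beta}=0$ on $\Lambda$, we obtain, for some $r_1>0$ under control,
\begin{equation}\label{mixed}
|v_{\alpha j}|\le C\quad\text{on }\Lambda\cap\{|x'|\le r_1\},\qquad1\le j\le n.
\end{equation}

\section{Boundary $C^2$ estimates: the double normal derivative}

We adapt the method of \cite{CNS3} and Trudinger \cite{T95}. It consists in estimating
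$v_{nn}$ first at a point where the equation is closest to degenerating.

Let $\cC$ be the set of pairs $(B,y)\in\mathrm{Sym}(n-1)\times\R$ such that, for some $R$,
the matrix $B\oplus R$ is admissible and $F(B\oplus R)>y$. It is open and convex. It is
preserved when $B$ is increased, when $y$ is decreased, and, by \eqref{basic}, when $B$ is
doubled. On a compact subset of $\cC$, a single $R$ works for all pairs. Put
\[
D(B,y)=\sup\{\lambda:(B-\lambda\,\mathrm{Id},y)\in\cC\}.
\]
Then $\cC=\{D>0\}$, and $D>-\infty$ because $f(R,\dots,R)\to\infty$. Since $D$ is concave, it
is either identically $+\infty$, or finite and locally Lipschitz.

Let $A$ be an admissible matrix with upper left block $A'\in\mathrm{Sym}(n-1)$. Averaging $A$
with its conjugate under the reflection of the last axis gives
$F(A'\oplus a_{nn})\ge F(A)$. Hence
\begin{equation}\label{block}
F(A)\ge y\quad\Longrightarrow\quad(A',y)\in\cC.
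\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
Along $\Lambda$, let $\mathbf n$ be the inward unit conormal of $\{s=0,\ x_n\ge0\}$, and put
\[
\nu_\theta=\cos\theta\,\ul\nu+\sin\theta\,\mathbf n.
\]
The normal of $\Sigma$ at $x\in\Lambda$ is a positive multiple of $v_n\bn x_n-\bn s$, and
$0\le v_n\le L$. So it equals $\nu_{\theta(x)}$ with $\theta(x)\in[0,\pi)$. This angle is a
smooth function of $(x,v_n)$, and $\partial\theta/\partial v_n\ge c$.

Fix a smooth orthonormal frame $E_\alpha$ of $T\Lambda$, and set
\[
B(x,\theta)=\big(-\ip{\bn_{E_\alpha}E_\beta}{\nu_\theta}\big)_{\alpha,\beta},\qquad
y(x,\theta)=\psi(x,\nu_\theta).
\]
Then $B_{\theta\theta}+B=0$. The restrictions of $A$ and $\ul A$ to $T\Lambda$ are
$B(x,\theta(x))$ and $B(x,0)$. By \eqref{block} and \eqref{strict},
\begin{equation}\label{omega}
\omega(x):=D\big(B(x,\theta(x)),y(x,\theta(x))\big)>0,\qquad
D\big(B(x,0),y(x,0)\big)\ge2\delta.
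\end{equation}
Complete the $E_\alpha$ by a vector $E_n$ to an orthonormal frame of $T\Sigma$. By
\eqref{mixed} and \eqref{hess}, all entries of $A$ in this frame are bounded, except possibly
$a_{nn}$. Moreover $a_{nn}\ge-C$, since $\tr A>0$. We claim that
\begin{equation}\label{claim}
\omega(0)\ge c_3
\end{equation}
for some $c_3>0$ under control.

Assume this for the moment, and let $A'=B(0,\theta(0))$. The pair
$(A'-\frac{c_3}2\mathrm{Id},\psi(0,\nu))$ then lies in a fixed compact subset of $\cC$. So
\[
F\big((A'-\tfrac{c_3}2\mathrm{Id})\oplus R\big)>\psi(0,\nu)
\]
with $R$ under control. If $a_{nn}\ge R+\frac2{c_3}\sum_\alpha a_{\alpha n}^2$ at the origin,
then $A\ge(A'-\frac{c_3}2\mathrm{Id})\oplus R$, which contradicts \eqref{eq}. Hence
$a_{nn}(0)\le C$, and the theorem follows.

It remains to prove \eqref{claim}. We may assume that $\omega(0)\le\min(\delta,r_1^2/4)$. In
particular $D$ is finite. Let $x_0$ minimize $\omega(x)+|x|^2$ on
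$\Lambda\cap\{|x|\le r_1\}$. Then $|x_0|\le r_1/2$ and $\omega_0:=\omega(x_0)\le\omega(0)$.
Write $\theta_0=\theta(x_0)$, $B_0=B(x_0,\theta_0)$ and $y_0=y(x_0,\theta_0)$.

\medskip\noindent{\bf Step 1. A supporting function.}
By concavity there are a symmetric matrix $G$ and an affine function $\ell$, with bounded
coefficients, such that
\[
D(B,y)\le\tr(GB)-\ell(y)\quad\text{for all }(B,y),
\]
with equality at $(B_0,y_0)$. Since $D(B+\lambda\,\mathrm{Id},y)=D(B,y)+\lambda$, we have
$\tr G=1$. The matrix $B_1=B_0-\omega_0\mathrm{Id}$ therefore satisfies
$\tr(GB_1)=\ell(y_0)$. Both $(B_1,y_0)$ and $(2B_1,y_0)$ lie in $\bar\cC$, so
\[
0\le D(2B_1,y_0)\le\ell(y_0).
\]
Put $k(\theta)=\ell(y(x_0,\theta))$. We have
\begin{equation}\label{kk}
k''+k\ge0.
\end{equation}
Indeed, in case (a$'$) $y$ does not depend on $\theta$. In case (c$'$) $D$ does not depend on
$y$, so $\ell$ is constant. In both cases $k\equiv\ell(y_0)\ge0$. In case (b$'$) $D$ is
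positively homogeneous and nonincreasing in $y$. So $\ell(y)=\ell_1y$ with $\ell_1\ge0$, and
\eqref{kk} follows from $\psi_{\nu\nu}+\psi\,\mathrm{Id}\ge0$.

\medskip\noindent{\bf Step 2. Monotonicity in the angle.}
Define
\[
H(x,\theta)=\tr\big(GB(x,\theta)\big)-\ell\big(y(x,\theta)\big)+|x|^2-|x_0|^2-\omega_0.
\]
This function is bounded in $C^2$. By the choice of $x_0$, we have $H(x,\theta(x))\ge0$ for
$|x|\le r_1$, with equality at $x_0$. By \eqref{omega}, $H(x_0,0)\ge\delta$. By \eqref{kk},
$H_{\theta\theta}+H\le0$ when $x=x_0$. As $0\le\theta_0<\pi$, we get
\[
0\ge\int_0^{\theta_0}(H_{\theta\theta}+H)(x_0,\theta)\sin\theta\,d\theta
=H_\theta(x_0,\theta_0)\sin\theta_0+H(x_0,0).
\]
Therefore $H_\theta(x_0,\theta_0)\le-\delta$.

\medskip\noindent{\bf Step 3. The estimate at $x_0$.}
Regard $H$ as a function of $(x,v_n)$. By Step 2, its derivative in $v_n$ at
$(x_0,v_n(x_0))$ is at most $-c$. By \eqref{mixed}, $|v_n(x)-v_n(x_0)|\le C|x-x_0|$ on
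$\Lambda$. Taylor's formula and $H\ge0$ thus give a bounded vector $p\in\R^{n-1}$ such that
\[
g:=v_n-v_n(x_0)-p\cdot(x'-x_0')-C|x'-x_0'|^2\le0
\quad\text{on }\Lambda\cap\{|x'-x_0'|\le r_1/2\}.
\]
Lemma \ref{onesided}, centered at $x_0$, yields $v_{nn}(x_0)\le C$. Hence $|A(x_0)|\le C$.

Since $F(A(x_0))\ge\inf\psi$, the matrix $A(x_0)$ lies in a fixed compact set of admissible
matrices. By strict ellipticity there is $c>0$ such that
$A(x_0)+E_n\otimes E_n-c\,\mathrm{Id}$ is admissible and
\[
F\big(A(x_0)+E_n\otimes E_n-c\,\mathrm{Id}\big)\ge F(A(x_0))=y_0.
\]
By \eqref{block}, $\omega_0\ge c$. Since $\omega(0)\ge\omega_0$, this proves \eqref{claim}.
\end{proof}

\section{The existence results}

Describe a graph $t=z$ in $I\times_hM$ by the function $w=\int^zdt/h$. Put
\[
\varrho=(1+|\nabla'w|^2)^{1/2},\qquad
\gamma=(\mathrm{Id}+\nabla'w\otimes\nabla'w)^{-1/2}.
\]
The normal is $\nu=\varrho^{-1}(\partial_t-h^{-1}\nabla'w)$. The principal curvatures are the
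eigenvalues of $(h\varrho)^{-1}(h'\,\mathrm{Id}-\gamma\nabla'^2w\,\gamma)$. So \eqref{eq}
becomes
\[
\cF[w]:=hF\Big(\frac{h'\,\mathrm{Id}-\gamma\nabla'^2w\,\gamma}{h\varrho}\Big)-h\psi=0.
\]
On admissible jets, $\cF$ is concave and strictly decreasing in $\nabla'^2w$.

Now let $h$ and $\psi$ be as in Theorem \ref{main1}, and increase $w$ while keeping its
derivatives fixed. Then $\nu$ moves by parallel transport, and admissibility is preserved
because $h''\ge0$. Moreover $\cF$ does not decrease. This follows from $h',h''\ge0$, from
$\sum f_i\kappa_i\le f$, and from \eqref{mono}. In particular, the linearized Dirichlet
problem at an admissible function is uniquely solvable.

\begin{lem}\label{comp}
Let $z^+$ be a subsolution and $z^-$ a supersolution, with $z^-\le z^+$ on $\partial\Omega$.
Then $z^-\le z^+$ in $\Omega$.
\end{lem}

\begin{proof}
Suppose that $m=\max(w^--w^+)>0$. Near a maximum point, $w^++m$ is a subsolution that touches
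$w^-$ from above. Hence $w^-$ is admissible near that point, and so are the convex
combinations of the two functions. The strong maximum principle gives $w^-=w^++m$ there. The
set of maximum points is thus open and closed in $\Omega$, which contradicts the boundary
condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Uniqueness follows from Lemma \ref{comp}. Let $z^+$ and $z^-$ be the given subsolution and
supersolution. For $x\in\bar\Omega$, let $m(x)\ge1$ be the value of $f(\kappa)/\psi$ on the
graph of $z^+$ over $x$. Consider the problems
\[
f(\kappa)=m(x)^{1-\lambda}\psi(X,\nu)\ \text{ in }\Omega,\qquad
z=\varphi\ \text{ on }\partial\Omega,\qquad 0\le\lambda\le1.
\]
Each right hand side satisfies the hypotheses of the theorem, with the same $z^+$ and $z^-$.
For $\lambda=0$, the function $z^+$ is a solution. By the implicit function theorem, the set
of $\lambda$ for which there is an admissible solution in $C^{2,\alpha}(\bar\Omega)$ is open.
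Such solutions are smooth up to the boundary by Schauder theory.

The following bounds are uniform in $\lambda$. Lemma \ref{comp} gives $z^-\le z\le z^+$. This
bounds $z$ in $\Omega$ and $\nabla'z$ on $\partial\Omega$. Lemma \ref{grad} then bounds
$\nabla'z$ everywhere. Theorem \ref{main3}, applied in boundary charts with $s=-t$, $v=-z$
and $\ul v=-z^+$, bounds $|A|$ on the boundary. Theorem \ref{glob}, with $z_0=z^+$, bounds it
everywhere.

Since $f=0$ on $\partial\Gamma$, the principal curvatures stay in a compact subset of
$\Gamma$, and the equations are uniformly elliptic. The Evans-Krylov estimates up to the
boundary \cite{Kr} and Schauder theory bound all higher derivatives. So the set of $\lambda$
is also closed, and it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We take $h\equiv1$, $M=\R^n$ and $z=-u$. Then \eqref{mono} is the condition $\psi_u\ge0$.

(1) Necessity is trivial. By the theorem of Jenkins-Serrin \cite{JS}, on a smooth bounded
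domain with nonnegative boundary mean curvature, the minimal surface equation has a solution
in $C^\infty(\bar\Omega)$ with boundary values $\varphi$. Its graph is nowhere admissible, so
it is a supersolution. Now apply Theorem \ref{main1}(a).

(2) By (1) there is a solution $u_1$ with $u_1=u_0$ on $\partial\Omega$. Extend $\varphi$
smoothly to $\bar\Omega$. We use the continuity method with $\psi$ fixed and with boundary
values $\varphi_\lambda=\lambda\varphi+(1-\lambda)u_0$. Comparison with $u_1\pm C$ bounds any
solution $u$.

Let $d$ be the distance to $\partial\Omega$. As $K\to\infty$, the principal curvatures of the
graph of $\varphi_\lambda\mp Kd$ converge, uniformly near $\partial\Omega$, to
$(\pm\kappa'_d,0)$. Here $\kappa'_d$ denotes the principal curvatures of the level sets of
$d$. So on a fixed collar $\{d<d_0\}$ and for large $K$, the function $\varphi_\lambda-Kd$ is
a subsolution, while $\varphi_\lambda+Kd$ has negative mean curvature. Take $K$ also so large
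that $|u-\varphi_\lambda|\le Kd_0$. Lemma \ref{comp}, on each component of the collar, gives
\[
\varphi_\lambda-Kd\le u\le\varphi_\lambda+Kd.
\]
Hence Lemma \ref{grad} bounds the gradient. Theorem \ref{main3} is local, so it applies with
$\ul v=\varphi_\lambda-Kd$. Theorem \ref{glob} applies with $z_0=-u_0$. We conclude as before.
\end{proof}

\begin{rem}
Mean convexity cannot be dropped from Theorem \ref{main2}(1). Take $n=2$, $f=\sigma_1$,
$\Omega=\{1<|x|<2\}$ and $\ul u=K|x|^2$. Let $\psi\le\frac12$ be a constant so small that
$\ul u$ is a subsolution. A solution would be radial, and
$ru'(1+u'^2)^{-1/2}-\psi r^2/2$ would be constant. This gives $u'\le C(r-1)^{-1/2}$ with an
absolute constant $C$. For large $K$, that is incompatible with $u(2)-u(1)=3K$.
\end{rem}

\begin{rem}
The condition $h''\ge0$ enters only through the monotonicity of $\cF$. The estimates of
Sections 3--6 do not use it, but we do not claim existence without it.
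\end{rem}

\begin{thebibliography}{99}

\bibitem{ABL} F. Andrade, J. L. Barbosa and J. H. de Lira,
\emph{Closed Weingarten hypersurfaces in warped product manifolds},
Indiana Univ. Math. J. 58 (2009), 1691--1718.

\bibitem{CNS3} L. Caffarelli, L. Nirenberg and J. Spruck,
\emph{The Dirichlet problem for nonlinear second order elliptic equations, III},
Acta Math. 155 (1985), 261--301.

\bibitem{CNS4} L. Caffarelli, L. Nirenberg and J. Spruck,
\emph{Nonlinear second order elliptic equations IV. Starshaped compact Weingarten
hypersurfaces}, Current topics in partial differential equations, Kinokuniya, Tokyo, 1986,
1--26.

\bibitem{CNS5} L. Caffarelli, L. Nirenberg and J. Spruck,
\emph{Nonlinear second-order elliptic equations V. The Dirichlet problem for Weingarten
hypersurfaces}, Comm. Pure Appl. Math. 41 (1988), 47--70.

\bibitem{CLW} D. Chen, H. Li and Z. Wang,
\emph{Starshaped compact hypersurfaces with prescribed Weingarten curvature in warped product
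manifolds}, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 42.

\bibitem{CW} K.-S. Chou and X.-J. Wang,
\emph{A variational theory of the Hessian equation},
Comm. Pure Appl. Math. 54 (2001), 1029--1064.

\bibitem{Cr} F. F. Cruz,
\emph{Radial graphs of constant curvature and prescribed boundary},
Calc. Var. Partial Differential Equations 56 (2017), Paper No. 83.

\bibitem{G14} B. Guan,
\emph{Second-order estimates and regularity for fully nonlinear elliptic equations on
Riemannian manifolds}, Duke Math. J. 163 (2014), 1491--1524.

\bibitem{G23} B. Guan,
\emph{The Dirichlet problem for fully nonlinear elliptic equations on Riemannian manifolds},
Adv. Math. 415 (2023), 108899.

\bibitem{GS93} B. Guan and J. Spruck,
\emph{Boundary-value problems on $S^n$ for surfaces of constant Gauss curvature},
Ann. of Math. 138 (1993), 601--624.

\bibitem{GS04} B. Guan and J. Spruck,
\emph{Locally convex hypersurfaces of constant curvature with boundary},
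Comm. Pure Appl. Math. 57 (2004), 1311--1331.

\bibitem{GRW} P. Guan, C. Ren and Z. Wang,
\emph{Global $C^2$-estimates for convex solutions of curvature equations},
Comm. Pure Appl. Math. 68 (2015), 1287--1325.

\bibitem{Iv} N. M. Ivochkina,
\emph{The Dirichlet problem for the equations of curvature of order $m$},
Leningrad Math. J. 2 (1991), 631--654.

\bibitem{ILT} N. M. Ivochkina, M. Lin and N. S. Trudinger,
\emph{The Dirichlet problem for the prescribed curvature quotient equations with general
boundary values}, Geometric analysis and the calculus of variations, International Press,
1996, 125--141.

\bibitem{JS} H. Jenkins and J. Serrin,
\emph{The Dirichlet problem for the minimal surface equation in higher dimensions},
J. Reine Angew. Math. 229 (1968), 170--187.

\bibitem{JW} H. Jiao and Z. Wang,
\emph{The Dirichlet problem for degenerate curvature equations in Euclidean space},
J. Funct. Anal. 283 (2022), 109485.

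\bibitem{JT} L. P. Jorge and F. Tomi,
\emph{The barrier principle for minimal submanifolds of arbitrary codimension},
Ann. Global Anal. Geom. 24 (2003), 261--267.

\bibitem{Ko} N. J. Korevaar,
\emph{A priori interior gradient bounds for solutions to elliptic Weingarten equations},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987), 405--421.

\bibitem{Kr} N. V. Krylov,
\emph{Boundedly nonhomogeneous elliptic and parabolic equations in a domain},
Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

\bibitem{LT} M. Lin and N. S. Trudinger,
\emph{The Dirichlet problem for the prescribed curvature quotient equations},
Topol. Methods Nonlinear Anal. 3 (1994), 307--323.

\bibitem{LC} J. H. de Lira and F. F. Cruz,
\emph{The Dirichlet problem for curvature equations in Riemannian manifolds},
Indiana Univ. Math. J. 62 (2013), 815--854.

\bibitem{Se} J. Serrin,
\emph{The problem of Dirichlet for quasilinear elliptic differential equations with many
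independent variables}, Philos. Trans. Roy. Soc. London Ser. A 264 (1969), 413--496.

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang,
\emph{Interior curvature bounds for a class of curvature equations},
Duke Math. J. 123 (2004), 235--264.

\bibitem{Sm} G. Smith,
\emph{The Plateau problem for convex curvature functions},
Ann. Inst. Fourier 70 (2020), 1--66.

\bibitem{SX} J. Spruck and L.~Xiao,
\emph{A note on starshaped compact hypersurfaces with prescribed scalar curvature in space
forms}, Rev. Mat. Iberoam. 33 (2017), 547--554.

\bibitem{T90} N. S. Trudinger,
\emph{The Dirichlet problem for the prescribed curvature equations},
Arch. Rational Mech. Anal. 111 (1990), 153--179.

\bibitem{T95} N. S. Trudinger,
\emph{On the Dirichlet problem for Hessian equations},
Acta Math. 175 (1995), 151--164.

\bibitem{TW} N. S. Trudinger and X.-J. Wang,
\emph{On locally convex hypersurfaces with boundary},
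J. Reine Angew. Math. 551 (2002), 11--32.

\bibitem{Yan} J. Yan,
\emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$},
arXiv:2608.25665.

\bibitem{Yang} F. Yang,
\emph{Global curvature estimates for $k$-convex hypersurfaces}, arXiv:2609.15858.

\bibitem{Yu} R. Yuan,
\emph{The partial uniform ellipticity and prescribed problems on the conformal classes of
complete metrics}, preprint, 2022.

\end{thebibliography}

\end{document}
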